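# A short proof of strong well-posedness for the Abels–Garcke–Grün model with a soluble surfactant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grasselli, Ouyang and Wu recently proved strong well-posedness, local in three dimensions and global in two, for a Navier–Stokes–Cahn–Hilliard system with unmatched densities, a soluble surfactant, variable mobilities and singular potentials. We give a short, self-contained proof of both of their theorems. A Galerkin scheme for the convex part of the chemical potential replaces all regularizations of the equations. One stability estimate, proved by duality, gives both the contraction that constructs the solution and all the uniqueness statements. This estimate uses only the convexity of the singular potentials. Consequently, uniqueness holds without separation from the pure phases and without additional smoothness.

## 1. Introduction

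### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded $C^3$ domain. We study

$$\partial_t(\rho u)+\operatorname{div}(u\otimes j)-\operatorname{div}(\nu Du)+\nabla\pi=\mu_1\nabla\varphi_1+\mu_2\nabla\varphi_2,\qquad \operatorname{div}u=0,\tag{1.1}$$

$$\partial_t\varphi_i+u\cdot\nabla\varphi_i+s_i=\operatorname{div}(m_i(\varphi_i)\nabla\mu_i),\qquad \mu_i=-\beta_i\Delta\varphi_i+F_i'(\varphi_i)+B_i(\varphi),\tag{1.2}$$

for $i=1,2$. The boundary conditions are $u=0$ and $\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\mu=0$, and the initial data are $(u_0,\varphi_0)$. Here $\nu=\nu(\varphi_1)$ and

$$\rho=\rho_\flat+\gamma\varphi_1,\qquad j=\rho u-\gamma m_1(\varphi_1)\nabla\mu_1,$$

$$s=(\sigma_1(\overline{\varphi_1}-c),\,0),\qquad B(\varphi)=G'(\varphi)+(\sigma_2\mathcal N(\varphi_1-\overline{\varphi_1}),\,0).$$

A bar denotes the spatial mean, $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions of mean zero, and $G'$ is the gradient of $G$. Also $Du$ is the symmetric gradient, and $\operatorname{div}(v\otimes j)=(j\cdot\nabla)v+(\operatorname{div}j)v$.

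We assume throughout:

- $\rho_\flat>|\gamma|$, $\beta_i>0$, $\sigma_1\ge0$, $\sigma_2\in\mathbb R$ and $|c|<1$.
- $\nu\in C^1([-1,1])$ is positive, $m_i\in C_b^2(\mathbb R)$ with $m_i\ge m_*>0$, and $G\in C^2_b(\mathbb R^2)$.
- $F_i\in C([-1,1])\cap C^2((-1,1))$, $F_i(0)=F_i'(0)=0$, $\inf F_i''>0$, and $F_i'(r)\to\pm\infty$ as $r\to\pm1$.

This is the system of [GOW], under their hypotheses (H0)–(H2), in the variables
$$\varphi=(\phi,\,2\psi-1),\qquad \mu=(\mu_\phi,\,\mu_\psi/2).$$
In particular $\rho_\flat=(\rho_1+\rho_2)/2$, $\gamma=(\rho_1-\rho_2)/2$, $\beta_1=1$, $\beta_2=\beta/4$, $m_2(r)=4m_\psi(\frac{1+r}2)$ and $F_2(r)=F_\psi(\frac{1+r}2)$.

**Notation.** We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the $L^2$ norm and product. We abbreviate $L^p(0,T;E)$ to $L^pE$. The index $i$ is usually suppressed: $m$, $\beta$, $F'$ act componentwise, and inner products and the forces $\mu\nabla\varphi$, $\varphi\nabla\mu$ are summed over $i$.

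Let $W=\{f\in H^2:\partial_{\mathbf n}f=0\}$. Let $H_\sigma$ and $V_\sigma$ be the closures of the solenoidal test fields in $L^2$ and $H^1$. Let $A$ be the Stokes operator, with domain $D(A)=H^2\cap V_\sigma$. Put
$$\mathbb X_T=H^1(0,T;H_\sigma)\cap L^2(0,T;D(A))\subset C([0,T];V_\sigma),$$
$$\|v\|_{\mathbb X}=\|v\|_{L^\infty H^1}+\|v\|_{L^2H^2}+\|v_t\|_{L^2L^2}.$$

A pair $(\varphi,\mu)$ with values in $W$ is **regular** on $[0,T]$ if $|\varphi_i|<1$ a.e. and
$$[\varphi,\mu]_T:=\|\varphi\|_{L^\infty W^{2,6}}+\|\varphi_t\|_{L^2H^1}+\|\mu\|_{L^\infty H^1}+\|\nabla\mu\|_{L^2H^2}<\infty .$$
A **strong solution** has $u\in\mathbb X_T$, $\pi\in L^2H^1$ and $(\varphi,\mu)$ regular. It satisfies (1.1)–(1.2) a.e. and attains the initial data. We normalize $\overline\pi=0$.

The data are **admissible, of size at most $M$**, if $u_0\in V_\sigma$, $\varphi_{0,i}\in W$, $|\varphi_{0,i}|<1$ a.e., and $w_0:=-\beta\Delta\varphi_0+F'(\varphi_0)$ satisfies
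$$\|u_0\|_{H^1}+\|w_0\|_{H^1}+\sum_i\big(1-|\overline{\varphi_{0,i}}|\big)^{-1}\le M .$$

Given $(u,\varphi,\mu)$, we say that $v\in L^\infty H_\sigma\cap L^2V_\sigma$ solves the **weak momentum equation** if
$$\int_0^t\big[-(\rho v,\eta_t)-(v,(j\cdot\nabla)\eta)+(\nu Dv,D\eta)\big]=(\rho(0)u_0,\eta(0))+\int_0^t(\mu\nabla\varphi,\eta)\tag{1.3}$$
for all $t<T$ and all $\eta\in\mathbb X_t$ with $\eta(t)=0$. For $v=u$ this is the weak form of (1.1).

### 1.2 The result

**Theorem.** *Let the data be admissible, of size at most $M$.*

**(a)** *For $d=2,3$ there is a strong solution on $[0,T_0]$, where $T_0>0$ depends on the data only through $M$.*

**(b)** *For $d=2,3$, a strong solution is unique on every interval $[0,T]$ on which it exists. More generally, it coincides with every triple $(u,\varphi,\mu)$ with the same data such that $u\in L^\infty H_\sigma\cap L^2V_\sigma\cap L^4L^{2d}$, the pair $(\varphi,\mu)$ is a regular solution of (1.2), and (1.3) holds with $v=u$.*

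**(c)** *For $d=2$ the strong solution is global, and $\sup_{T>0}\big(\|u\|_{\mathbb X_T}+[\varphi,\mu]_T\big)\le C(M)$.*

**(d)** *Let $d=2$, and suppose that for both $i$ and both signs*
$$\limsup_{\delta\downarrow0}\ |F_i'(\pm(1-\delta))|\,|\ln\delta|^{-1/2}=\infty.\tag{1.4}$$
*Then $|\varphi_i|\le1-\delta_i$ on $\overline\Omega\times[0,\infty)$. The constant $\delta_i>0$ depends only on $\Omega$, $\beta_i$, $F_i$, $\|G\|_{C^1([-1,1]^2)}$, $\|\mu_i\|_{L^\infty(0,\infty;H^1)}$ and, for $i=1$, the fixed coefficient $\sigma_2$. Moreover,*
$$\varphi\in L^\infty(0,\infty;H^3\cap W),\qquad \mu\in BC([0,\infty);H^1),\qquad \mu_t\in L^2(0,\infty;(H^1)^*).$$

Section 6.5 checks that this contains Theorems 2.1 and 2.2 of [GOW] in full.

### 1.3 Previous results

The model without surfactant is due to Abels, Garcke and Grün [AGG]. For constant mobility and singular potentials, Giorgini constructed local strong solutions in bounded domains in two [G1] and three [G2] dimensions. Abels, Garcke and Giorgini [AGGi] proved global regularity in two dimensions and a weak-strong uniqueness theorem.

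For variable mobility, Abels and Weber [AW] proved local well-posedness with regular potentials. Stange [S] proved global well-posedness for a two-dimensional bulk-surface model. Garcke, Lv and Wu [GLW] obtained global strong solutions near energy minimizers in three dimensions. For the Cahn–Hilliard equation alone, see [BB, CGGG].

For (1.1)–(1.2), the best results, and the only proof I know, are those of Grasselli, Ouyang and Wu [GOW]. They prove local existence, global existence for $d=2$, and (d) when $|F_i'(\pm(1-\delta))|\gtrsim|\ln\delta|^{\kappa}$ for some $\kappa>1/2$. They prove two cases of (b):

- For $d=3$, uniqueness on a possibly shorter interval, if $\Omega$ and $F_i$ are $C^4$ and $\|\varphi_{0,i}\|_\infty<1$.
- For $d=2$, weak-strong uniqueness, if $F_i\in C^3$ and the growth condition holds.

Their construction has four approximation layers: regularized potentials, regularized data, a viscous Cahn–Hilliard system, and a Galerkin scheme for the velocity. It uses two Schauder fixed-point arguments. The two-dimensional proof also relies on a separate existence theorem for weak solutions.

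### 1.4 What is new

The proof below uses one Galerkin scheme for (1.2), one linear Stokes lemma, and Banach's fixed-point theorem. It quotes no result about Cahn–Hilliard or nonlinear Navier–Stokes equations. Two ideas make this possible.

1. **Discretize $w=-\beta\Delta\varphi+F'(\varphi)$ instead of $\varphi$.** A finite sum $w$ of eigenfunctions is bounded. The corresponding $\varphi$ is therefore separated from $\pm1$ and depends on $w$ in a $C^1$ way. The higher-order estimate can then be carried out directly on an ODE, with the true potential.

2. **Write the difference of two mass fluxes as a time derivative plus a remainder.** The obstacle to uniqueness is the term $\nabla\mu_1$ in $j$. In [G2] it is remarked that separation, or $L^p$ bounds on higher derivatives of the potential, seems necessary to control it. We show that the flux difference equals $K_t+E$, where the $H^{-1}$ estimate controls both $K$ and $E$. In a duality argument, the time derivative can be integrated by parts.

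The second idea also strengthens the result. Part (b) needs no separation, no growth condition and no extra smoothness, and it holds on the whole interval of existence. To my knowledge, for $d=3$ and unmatched densities this is new even with constant mobility and no surfactant.

Several ingredients are borrowed. Discretizing a dual variable is in the spirit of [AL] and of the boundedness-by-entropy method [J]. The estimates in Lemma 1(a),(b) are classical [AWi, KNP]. The treatment of convection in (3.5) follows [AGGi], the treatment of the pressure in Lemma 3 follows [GMT], and the weighted $H^{-1}$ norm comes from [BB, CGGG]. Uniqueness by duality is Holmgren's method, and contracting in a weak norm on a ball of a strong norm is a standard device associated with Kato. Separation for $\kappa>1/2$ is due to Gal and Poiatti [GP]; I claim no novelty for the short argument used for (d).

## 2. Preliminaries

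Constants $C$ and $c_0>0$ may always depend on $\Omega$ and on the fixed coefficients.

### 2.1 Standard facts

Besides Poincaré's and Korn's inequalities, the Helmholtz decomposition and the Aubin–Lions lemma, we use the following facts; see [BF, Gr, T].

*Linear regularity.* We have $\|v\|_{H^2}\le C\|Av\|$ on $D(A)$. A weak solution of $-\Delta f=h$, $\partial_{\mathbf n}f=0$ satisfies $\|f-\overline f\|_{W^{2,p}}\le C_p\|h\|_p$ for $2\le p<\infty$, and $\|f-\overline f\|_{H^3}\le C\|h\|_{H^1}$.

*Interpolation.* For $2\le p\le6$ and $\theta=d(\frac12-\frac1p)$, we have $\|f\|_p\le C\|f\|^{1-\theta}\|f\|_{H^1}^\theta$. Also $\|f\|_{H^1}^2\le C\|f\|\|f\|_{H^2}$. In particular,
$$\|h\|_3\le C\|h\|^{1/2}\|h\|_{H^1}^{1/2},\qquad \|fh\|\le C\|f\|_{2d}\|h\|^{1/2}\|h\|_{H^1}^{1/2},\tag{2.1}$$
and, with $C$ independent of $T$,
$$\|\nabla v\|_{L^4L^3}\le C\|v\|_{\mathbb X},\qquad \|\nabla\mu\|_{L^4L^6}\le C[\varphi,\mu]_T.\tag{2.2}$$

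*Trudinger's inequality.* If $d=2$, then $\|f\|_p\le C\sqrt p\,\|f\|_{H^1}$ for $2\le p<\infty$.

We record one consequence. Let $a\in W^{2,6}\subset W^{1,\infty}$ with $a\ge m_*$, and suppose $(a\nabla f,\nabla\zeta)=(h,\zeta)$ for all $\zeta\in H^1$. Then $f\in W$ and
$$\|\nabla f\|_{H^{1+k}}\le C(\|a\|_{W^{2,6}})\,\|h\|_{H^k},\qquad k=0,1.\tag{2.3}$$
Indeed, $\|\nabla f\|\le C\|h\|$. Replacing $\zeta$ by $\zeta/a$ gives the Neumann problem $-\Delta f=(h+\nabla a\cdot\nabla f)/a$. Apply the $H^2$ estimate and then the $H^3$ estimate.

### 2.2 Lower-order terms

Integrating (1.2) shows that $\overline{\varphi_2}$ is constant and that $\overline{\varphi_1}(t)=c+(\overline{\varphi_{0,1}}-c)e^{-\sigma_1t}$. We may therefore equivalently treat $s$ as the known function $s(t)=(\sigma_1(\overline{\varphi_{0,1}}-c)e^{-\sigma_1t},0)$. For some $\varkappa=\varkappa(M)>0$,
$$s'=-\sigma_1s,\qquad |s|\le2\sigma_1,\qquad \int_0^\infty|s|\le2,\qquad|\overline{\varphi_i}(t)|\le1-2\varkappa.\tag{2.4}$$

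The map $B$ is the $L^2$ gradient of
$$\mathcal B(z)=\int_\Omega G(z)+\frac{\sigma_2}2\|\nabla\mathcal N(z_1-\overline{z_1})\|^2 .$$
It is globally Lipschitz on $L^2$, and $\|B(z)\|_{H^1}\le C(1+\|z\|_{H^1})$. Both $\|B\|$ and $|\mathcal B|$ are bounded on bounded subsets of $L^2$.

### 2.3 The singular elliptic operator

Fix one component. Define $\mathcal A\varphi=-\beta\Delta\varphi+F'(\varphi)$ for those $\varphi\in W$ with $|\varphi|<1$ a.e. and $F'(\varphi)\in L^2$. Strong monotonicity gives
$$\|\varphi-\hat\varphi\|_{H^1}\le C\|\mathcal A\varphi-\mathcal A\hat\varphi\|.\tag{2.5}$$

For $0<k<1$ let $\varphi^k=\max(-k,\min(\varphi,k))$. Applying the chain rule to $F(\varphi^k)$ and letting $k\uparrow1$ shows that $\partial F(\varphi)=F'(\varphi)\partial\varphi$. This holds for any space or time derivative $\partial$, provided $F'(\varphi)$ and $\partial\varphi$ are square integrable.

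**Lemma 1.** *Let $w=\mathcal A\varphi$.*

*(a) For $2\le p<\infty$, $\ \|F'(\varphi)\|_p\le\|w\|_p$ and $\|\varphi\|_{W^{2,p}}\le C_p\|w\|_p$.*

*(b) If $|\overline\varphi|\le1-\varkappa$, then $\varkappa|\overline w|\le C(1+\|w-\overline w\|)$.*

*(c) $\mathcal A$ is a $C^1$ diffeomorphism from $\mathcal U=\{\varphi\in W:\|\varphi\|_\infty<1\}$ onto an open subset of $L^2$ that contains $L^\infty$. If $\varphi\in\mathcal U$ and $w\in H^1$, then $\beta\|\Delta\varphi\|^2\le\|\nabla w\|\|\nabla\varphi\|$.*

*Proof.* (a) Test with $|F'(\varphi^k)|^{p-2}F'(\varphi^k)$, a nondecreasing Lipschitz function of $\varphi$. This gives $\|F'(\varphi^k)\|_p\le\|w\|_p$. Let $k\uparrow1$. Then use Neumann regularity and $|\varphi|\le C|F'(\varphi)|$.

(b) Let $r=\operatorname{sign}\overline w$. By convexity,
$$|\Omega|\,\overline w\,(r-\overline\varphi)-(w-\overline w,\varphi)=(w,r-\varphi)\le\int_\Omega F'(\varphi)(r-\varphi)\le|\Omega|\max F .$$
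Since $\overline w(r-\overline\varphi)\ge\varkappa|\overline w|$, the claim follows.

(c) Since $W\subset C(\overline\Omega)$, the set $\mathcal U$ is open and $\mathcal A$ is $C^1$ on it. The derivative $-\beta\Delta+F''(\varphi):W\to L^2$ is an isomorphism, and $\mathcal A$ is injective by (2.5). So the inverse function theorem applies.

Given $w\in L^\infty$, choose $k<1$ with $F'(-k)\le w\le F'(k)$. Extend $F'|_{[-k,k]}$ to a continuous function $f$ on $\mathbb R$ with slope one outside $[-k,k]$. Solve $-\beta\Delta\varphi+f(\varphi)=w$ in $W$ by convex minimization. Testing with $(\varphi-k)^+$ and $(-\varphi-k)^+$ gives $|\varphi|\le k$. Hence $w\in\mathcal A(\mathcal U)$.

The last inequality follows by testing $w=\mathcal A\varphi$ with $-\Delta\varphi$. ∎

We write $S$ for the inverse in (c), acting on each component. By (b) and Poincaré's inequality,
$$|\overline{\varphi_i}|\le1-\varkappa\ \text{ and }\ \|\mu-\mathcal A\varphi\|\le C\quad\Longrightarrow\quad\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|).\tag{2.6}$$

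## 3. The Cahn–Hilliard system with a given drift

**Proposition 2.** *Let the data have size at most $M$, and let $u\in L^2(0,T;V_\sigma)$.*

*(i) If $d=2$ and $\|u\|_{L^2H^1}\le L$, then (1.2) has a regular solution with $[\varphi,\mu]_T\le C(M,L)$. The constant is independent of $T$.*

*(ii) For $d=2,3$ there is $T_*(M)\in(0,1]$ with the following property. If $T\le T_*$ and $\|u\|_{L^4H^1}\le1$, then (1.2) has a regular solution with $[\varphi,\mu]_T\le C(M)$.*

*Proof.* In case (ii) take $L=1$. Constants depend on $M$ and $L$, but not on $T$ or on the Galerkin index $n$.

**Step 1: the scheme.** Let $V_n\subset W\cap L^\infty$ be spanned by the first $n$ Neumann eigenfunctions, including the constants. Let $P_n$ be the $L^2$ projection onto $V_n$. It is a contraction in $H^1$ and commutes with $\Delta$ on $W$. For $w\in V_n^2$ put
$$\varphi=S(w),\qquad z=P_n\varphi,\qquad\mu=w+P_nB(z).$$
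We solve
$$z_t+P_n(u\cdot\nabla\varphi)+s=P_n\operatorname{div}(m(z)\nabla\mu),\qquad w(0)=P_nw_0.\tag{3.1}$$

Here $z_t=P_nS'(w)w_t$. For $\xi\in V_n^2$ and $\chi=S'(w)\xi$,
$$(P_n\chi,\xi)=(\chi,-\beta\Delta\chi+F''(\varphi)\chi)\ge c_0\|\chi\|_{H^1}^2.\tag{3.2}$$
Thus $P_nS'(w)$ is invertible on $V_n^2$. So (3.1) is an ODE for $w$ whose right side is continuous in $w$ and affine in $(u(t),s(t))$. By Carathéodory's theorem it has a solution, $H^1$ in time, which continues as long as $w$ stays bounded. By Lemma 1(c), $\varphi$ is locally $H^1$ in time with values in $\mathcal U^2$. This justifies all the computations below.

By (2.5), $\varphi(0)\to\varphi_0$ in $H^1$ as $n\to\infty$. Also $\frac d{dt}\overline\varphi=-s$. Hence (2.4) gives $|\overline{\varphi_i}(t)|\le1-\varkappa$ for all large $n$. Since $|\varphi_i|<1$, we have $\|\mu-w\|\le\|B(z)\|\le C$, so (2.6) applies. Moreover $\|\varphi(0)\|_{H^1}+\|\mu(0)\|_{H^1}\le C$.

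**Step 2: energy.** Test (3.1) with $\mu$. Since $(z_t,w)=(\varphi_t,w)$, we get from (2.4) and (2.6)
$$\begin{aligned}\frac d{dt}\Big[\sum_i\int_\Omega\Big(\frac{\beta_i}2|\nabla\varphi_i|^2+F_i(\varphi_i)\Big)+\mathcal B(z)\Big]+(m(z)\nabla\mu,\nabla\mu)&=(\varphi u,\nabla\mu)-(s,\mu)\\&\le\frac{m_*}2\|\nabla\mu\|^2+C(\|u\|^2+|s|).\end{aligned}$$
Therefore
$$\sup_t\|\varphi\|_{H^1}+\int a\,dt\le C,\qquad a:=\|u\|_{H^1}^2+\|\nabla\mu\|^2+|s|.\tag{3.3}$$

**Step 3: testing with $\mu_t$.** Put
$$Y=C_0+\tfrac12(m(z)\nabla\mu,\nabla\mu)+(s,\mu),\qquad\Theta=\|\varphi_t\|_{H^1},\qquad Q=\|z_t\|^2+\|u\cdot\nabla\varphi\|^2+\|\Delta\mu\|^2 .$$
By (2.6) we can choose $C_0$ so that $Y\ge1+c_0\|\mu\|_{H^1}^2$. Then $Y(0)\le C$. By (3.3) and Lemma 1(a),(c),
$$\|w\|_{H^1}+\|\varphi\|_{W^{2,6}}+\|F'(\varphi)\|_6\le CY^{1/2},\qquad\|\varphi\|_{H^2}+\|z\|_{H^2}\le CY^{1/4}.\tag{3.4}$$

Test (3.1) with $\mu_t=w_t+P_n\partial_tB(z)$. By (3.2), $(z_t,w_t)\ge c_0\Theta^2$. Since $w_t=-\beta\Delta\varphi_t+F''(\varphi)\varphi_t$ and $\operatorname{div}u=0$,
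$$|(u\cdot\nabla\varphi,w_t)|=\big|\big(\beta\nabla(u\cdot\nabla\varphi)-F'(\varphi)u,\nabla\varphi_t\big)\big|\le C\|u\|_{H^1}Y^{1/2}\Theta.\tag{3.5}$$
The remaining terms satisfy
$$|(z_t+u\cdot\nabla\varphi,P_n\partial_tB(z))|\le CQ,$$
$$(s,\mu_t)+(m(z)\nabla\mu,\nabla\mu_t)=Y'+\sigma_1(s,\mu)-\tfrac12(m'(z)z_t\nabla\mu,\nabla\mu).$$
Here $|(s,\mu)|\le CaY$. By interpolation, the last term is bounded by
$$C\|z_t\|\|\nabla\mu\|_4^2\le C\|z_t\|\|\nabla\mu\|^{2-d/2}\|\Delta\mu\|^{d/2}.$$
Hence
$$Y'+c_0\Theta^2\le C\big(aY+Q+Y^{1-d/4}Q^{1/2+d/4}\big).\tag{3.6}$$

**Step 4: the bound on $Q$.** Testing (3.1) with $z_t$ gives
$$\|z_t\|^2=(\varphi u-m(z)\nabla\mu,\nabla z_t)-(s,z_t)\le Ca^{1/2}\Theta .$$
By (3.4), $\|u\cdot\nabla\varphi\|^2\le\|u\|_4^2\|\nabla\varphi\|_4^2\le CaY^{1/2}$. Testing (3.1) with $\Delta\mu\in V_n^2$ and using (2.1) gives
$$m_*\|\Delta\mu\|\le\|z_t\|+\|u\cdot\nabla\varphi\|+C\|\nabla z\|_{2d}\|\nabla\mu\|^{1/2}\|\Delta\mu\|^{1/2}.$$
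By interpolation, (3.3) and (3.4), $\|\nabla z\|_{2d}^4\le C\|z\|_{H^2}^{2(d-1)}\le CY^{(d-1)/2}$. Young's inequality now yields
$$Q\le C\big(a^{1/2}\Theta+aY^{(d-1)/2}\big).\tag{3.7}$$

**Step 5: closing the estimate.** If $d=2$, the right side of (3.6) is at most $C(aY+(aY)^{1/2}\Theta)$. Hence
$$Y'+c_0\Theta^2\le CaY .$$
By (3.3) and Gronwall's lemma, $\sup Y+\int\Theta^2\le C$.

If $d=3$, then
$$Y^{1/4}Q^{5/4}\le\varepsilon\Theta^2+C_\varepsilon\big(a^{5/3}Y^{2/3}+a^{5/4}Y^{3/2}\big).$$
Since $a\le C(1+\|u\|_{H^1}^2)Y$, we obtain
$$Y'+c_0\Theta^2\le C\big(1+\|u\|_{H^1}^{10/3}\big)Y^3 .$$
In case (ii), $\int_0^T(1+\|u\|_{H^1}^{10/3})\le2T^{1/6}$, so $Y(t)^{-2}\ge Y(0)^{-2}-CT^{1/6}$. For $T\le T_*(M)$ we again get $\sup Y+\int\Theta^2\le C$.

In both cases $w$ stays bounded, so the solution of (3.1) exists on $[0,T]$.

**Step 6: the limit.** Restore the index $n$. By (3.4) and Aubin–Lions, a subsequence satisfies $\varphi^n\to\varphi$ in $C([0,T];H^1)$ and a.e., and $\mu^n\overset*\rightharpoonup\mu$ in $L^\infty H^1$. The bounds on $\varphi^n$ in $L^\infty W^{2,6}$ and on $\varphi^n_t$ in $L^2H^1$ pass to the limit. Also $z^n\to\varphi$, $m(z^n)\to m(\varphi)$ and $P_nB(z^n)\to B(\varphi)$ in $L^2L^2$.

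The sequence $F'(\varphi^n)$ is bounded in $L^\infty L^6$. Fatou's lemma therefore gives $|\varphi_i|<1$ a.e. Hence $F'(\varphi^n)\to F'(\varphi)$ a.e., and thus in $L^2L^2$. So the second equation in (1.2) holds a.e., and the first holds weakly with the Neumann condition. Finally, (2.3) gives
$$\|\nabla\mu\|_{H^2}\le C\|\varphi_t+u\cdot\nabla\varphi+s\|_{H^1}\le C(\|\varphi_t\|_{H^1}+\|u\|_{H^1}+|s|),$$
and the right side is bounded in $L^2(0,T)$. ∎

## 4. The linear momentum equation

**Lemma 3.** *Let $\rho,\nu,j$ be functions of $(x,t)$ and $b$ a function of $t$. Assume $L^{-1}\le\rho,\nu\le L$ and*
$$\|\nabla\nu\|_{L^\infty L^\infty}+\|\nu_t\|_{L^2L^6}+\|j\|_{L^4L^{2d}}+\|b\|_{L^2(0,T)}\le L.$$
*For $v_0\in V_\sigma$ and $f\in L^2L^2$ there are $v\in\mathbb X_T$ and $\pi\in L^2H^1$ with*
$$\rho v_t+(j\cdot\nabla)v+bv-\operatorname{div}(\nu Dv)+\nabla\pi=f,\qquad v(0)=v_0 .$$
*Moreover $\|v\|_{\mathbb X}\le C(L)(\|v_0\|_{H^1}+\|f\|_{L^2L^2})$, with a constant independent of $T$.*

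*Proof.* For $v\in D(A)$ write $-\Delta v=Av+\nabla p_v$ with $\overline{p_v}=0$. The map $v\mapsto p_v$ is bounded into $H^1$, hence compact into $L^2$. It follows that
$$\|p_v\|\le\varepsilon\|Av\|+C_\varepsilon\|\nabla v\| .$$
Otherwise there would be $v_k$ with $\|Av_k\|=1$, $\|\nabla v_k\|\to0$ and $\|p_{v_k}\|\ge\varepsilon$, which is impossible because $v_k\rightharpoonup0$ in $D(A)$.

Since $Av$ is orthogonal to $\nabla(\nu p_v)$,
$$(-\operatorname{div}(\nu Dv),Av)=\tfrac12(\nu Av,Av)-\big(\tfrac12p_v\nabla\nu+Dv\nabla\nu,Av\big)\ge c_0\|Av\|^2-C\|\nabla v\|^2.\tag{4.1}$$

Consider the Galerkin system on the eigenfunctions of $A$. It is a linear ODE with a uniformly positive mass matrix. Let $v$ be its solution and put $h=f-(j\cdot\nabla)v-bv$. Testing with $v$ gives $\|\nabla v\|\le C\|h-\rho v_t\|$. Testing with $Av$ and using (4.1) then gives
$$\|Av\|\le C(\|h\|+\|v_t\|).$$
Let $y=(\nu Dv,Dv)$. Testing with $v_t$ and adding a small multiple of the square of the last inequality, we get
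$$y'+c_0(\|v_t\|^2+\|Av\|^2)\le C\|h\|^2+C\|\nu_t\|_6\,y^{1/2}\|Av\| .$$
By (2.1), $\|(j\cdot\nabla)v\|^2\le C\|j\|_{2d}^2\,y^{1/2}\|Av\|$. Therefore
$$y'+c_0(\|v_t\|^2+\|Av\|^2)\le C\|f\|^2+C\big(\|j\|_{2d}^4+b^2+\|\nu_t\|_6^2\big)y .$$
Gronwall's lemma gives the bound. The equation is linear, so a weak limit solves it. The pressure comes from the Helmholtz decomposition. ∎

Now let $u\in L^2V_\sigma\cap L^4L^{2d}$, and let $(\varphi,\mu)$ be a regular solution of (1.2) with drift $u$. Define $\rho,\nu,j$ as in Section 1.1. Then
$$\rho_t+\operatorname{div}j=-\gamma s_1.\tag{4.2}$$
Hence the linear problem
$$\partial_t(\rho v)+\operatorname{div}(v\otimes j)-\operatorname{div}(\nu Dv)+\nabla\pi=\mu\nabla\varphi,\qquad v(0)=u_0,\tag{4.3}$$
is equivalent to
$$\rho v_t+(j\cdot\nabla)v-\gamma s_1v-\operatorname{div}(\nu Dv)+\nabla(\pi-\varphi\cdot\mu)=-\varphi\nabla\mu,\qquad v(0)=u_0.\tag{4.4}$$
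By Lemma 3, (2.2) and (2.4), it has a solution with
$$\|v\|_{\mathbb X}\le C\big(M,\|u\|_{L^4L^{2d}},[\varphi,\mu]_T\big),\tag{4.5}$$
with no other dependence on $T$. Integrating (4.3) by parts shows that $v$ satisfies (1.3).

## 5. The stability estimate

Call $(u,\varphi,\mu,v)$ a **decoupled solution** if $u\in L^2V_\sigma\cap L^4L^{2d}$, the pair $(\varphi,\mu)$ is a regular solution of (1.2) with drift $u$, and $v\in L^\infty H_\sigma\cap L^2V_\sigma$ satisfies (1.3).

Let $(u,\varphi,\mu,v)$ and $(\hat u,\hat\varphi,\hat\mu,\hat v)$ be decoupled solutions with the same initial data. Assume that $\hat v\in\mathbb X_T$ and
$$T+\|u\|_{L^4L^{2d}}+\|\hat u\|_{L^4L^6}+[\varphi,\mu]_T+[\hat\varphi,\hat\mu]_T+\|\hat v\|_{\mathbb X}\le L .$$
A tilde denotes a difference, as in $\tilde\varphi=\varphi-\hat\varphi$ and $\tilde m=m(\varphi)-m(\hat\varphi)$. Write $m=m(\varphi)$.

Since $\tilde\varphi$ has mean zero, we can define $g$, of mean zero, and $K$ componentwise by
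$$K=m\nabla g,\qquad(K,\nabla\zeta)=(\tilde\varphi,\zeta)\quad\text{for all }\zeta\in H^1.\tag{5.1}$$
Thus $\operatorname{div}K=-\tilde\varphi$ and $K(0)=0$. In the rest of this section, all time norms are taken over $(0,t)$. Put
$$X=\|K\|_{L^\infty L^2}+\|\nabla\tilde\varphi\|_{L^2L^2}.$$

**Proposition 4.** *Let $0\le t_0<t\le T$. Suppose that $\tilde u$ and $\tilde\varphi$ vanish on $(0,t_0)$, which is no restriction if $t_0=0$. Then*
$$X+\|\tilde v\|_{L^2L^2}\le C(L)\,(t-t_0)^{1/8}\big(X+\|\tilde u\|_{L^2L^2}\big).\tag{5.2}$$

*Proof.* It suffices to treat $t<T$.

**Step 1: the remainder.** From (2.3) and (5.1),
$$\|K\|_{H^1}\le C\|\tilde\varphi\|,\qquad\|\tilde\varphi\|^2\le\|K\|\|\nabla\tilde\varphi\|.\tag{5.3}$$
Hence $\|\tilde\varphi\|_{L^4L^2}\le CX$, and (2.1) gives
$$\|K\|_{L^4L^6}+\|K\|_{L^8L^3}+\|\tilde\varphi\|_{L^{8/3}L^3}\le CX.\tag{5.4}$$
Define
$$r=\|\tilde u\|+\|\tilde\varphi\|_3\big(\|\hat u\|_6+\|\nabla\hat\mu\|_6\big)+\|K\|_3\|\varphi_t\|_6 .$$
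Since $\frac38+\frac14=\frac18+\frac12=\frac58$, Hölder's inequality, (2.2) and (5.4) give $\|r\|_{L^{8/5}}\le C(X+\|\tilde u\|_{L^2L^2})$. As $r=0$ on $(0,t_0)$,
$$\|r\|_{L^{4/3}}\le C(t-t_0)^{1/8}\big(X+\|\tilde u\|_{L^2L^2}\big).\tag{5.5}$$
It remains to bound $X$ and $\|\tilde v\|_{L^2L^2}$ by $C\|r\|_{L^{4/3}}$.

**Step 2: the flux difference.** Subtract (5.1) at two times $\tau,\tau'$ and test with $g(\tau')-g(\tau)$. Since $\nabla g$ is bounded in $L^6$, we obtain
$$\|\nabla g(\tau')-\nabla g(\tau)\|\le C\big(\|\tilde\varphi(\tau')-\tilde\varphi(\tau)\|+\|\varphi(\tau')-\varphi(\tau)\|_3\big).$$
So $g\in H^1(0,T;H^1)$ and $K_t=m\nabla g_t+m_t\nabla g\in L^2L^2$, where $m_t=m'(\varphi)\varphi_t$.

Let $q=\varphi u-m\nabla\mu$ be the flux in (1.2). For all $\zeta\in H^1$,
$$(\tilde q,\nabla\zeta)=(\tilde\varphi_t,\zeta)=(K_t,\nabla\zeta).$$
Thus $E:=\tilde q-K_t$ is orthogonal to all gradients. Explicitly,
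$$E=R-m\nabla(\tilde\mu+g_t),\qquad R=\varphi\tilde u+\tilde\varphi\hat u-\tilde m\nabla\hat\mu-m_t\nabla g,$$
and $\|R\|+\|m_t\nabla g\|\le Cr$. We use the orthogonality twice.

First, $m^{-1}(R-E)$ is a gradient, so $(m^{-1}E,E)=(m^{-1}R,E)$. Since $j=\rho_\flat u+\gamma q_1$, we have proved
$$\tilde j=\gamma\,\partial_tK_1+e,\qquad e:=\rho_\flat\tilde u+\gamma E_1,\qquad\|e\|\le Cr.\tag{5.6}$$

Second, $(E,\nabla g)=0$, which reads
$$\frac12\frac d{dt}(m\nabla g,\nabla g)+(\tilde\mu,\tilde\varphi)=\big(R+\tfrac12m_t\nabla g,\nabla g\big)\le Cr\|K\| .$$
Because $F'$ is monotone and $B$ is Lipschitz, (5.3) gives
$$(\tilde\mu,\tilde\varphi)\ge(\beta\nabla\tilde\varphi,\nabla\tilde\varphi)-C\|\tilde\varphi\|^2\ge c_0\|\nabla\tilde\varphi\|^2-C\|K\|^2 .$$
Gronwall's lemma yields $X^2\le CX\|r\|_{L^1}$. Hence
$$X\le C\|r\|_{L^{4/3}}.\tag{5.7}$$

**Step 3: duality.** Apply Lemma 3 backwards in time, with $-j$ in place of $j$ and $b=0$. It gives $\eta\in\mathbb X_t$ with
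$$-\rho\eta_t-(j\cdot\nabla)\eta-\operatorname{div}(\nu D\eta)+\nabla\pi^*=\tilde v,\qquad\eta(t)=0,\qquad\|\eta\|_{\mathbb X}\le C\|\tilde v\|_{L^2L^2}.$$
Use this $\eta$ in the two identities (1.3) and subtract. The terms containing $\tilde v$ add up to $\|\tilde v\|_{L^2L^2}^2$. Since $\tilde\rho=\gamma\tilde\varphi_1$, (5.6) gives
$$\|\tilde v\|_{L^2L^2}^2=\gamma I+\int_0^t\Big[(\hat v,(e\cdot\nabla)\eta)-(\tilde\nu D\hat v,D\eta)+(\mu\nabla\varphi-\hat\mu\nabla\hat\varphi,\eta)\Big],\tag{5.8}$$
where
$$I=\int_0^t\Big[(\tilde\varphi_1\hat v,\eta_t)+(\hat v,(\partial_tK_1\cdot\nabla)\eta)\Big].$$

Integrate the last term by parts in time, using $K(0)=0$ and $\eta(t)=0$. In the resulting term with $\nabla\eta_t$, integrate by parts in space:
$$-(\hat v,(K_1\cdot\nabla)\eta_t)=\big((K_1\cdot\nabla)\hat v-\tilde\varphi_1\hat v,\ \eta_t\big).$$
We obtain
$$I=\int_0^t\Big[((K_1\cdot\nabla)\hat v,\eta_t)-(\hat v_t,(K_1\cdot\nabla)\eta)\Big].\tag{5.9}$$
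To justify this, first replace $\eta$ by its projections onto the first $k$ Stokes eigenfunctions. These lie in $H^1(0,t;D(A))$, vanish at time $t$, and converge to $\eta$ in $\mathbb X_t$. Both expressions for $I$ are continuous in $\eta\in\mathbb X_t$, because $\hat v,K\in L^\infty L^6$ and $\hat v_t,K_t\in L^2L^2$.

We now estimate the four terms in (5.8). By (5.9), (5.4) and (2.2),
$$|I|\le\|K\|_{L^4L^6}\big(\|\nabla\hat v\|_{L^4L^3}\|\eta_t\|_{L^2L^2}+\|\hat v_t\|_{L^2L^2}\|\nabla\eta\|_{L^4L^3}\big)\le CX\|\eta\|_{\mathbb X}.$$
Likewise,
$$\int_0^t|(\hat v,(e\cdot\nabla)\eta)|\le\|\hat v\|_{L^\infty L^6}\|e\|_{L^{4/3}L^2}\|\nabla\eta\|_{L^4L^3}\le C\|r\|_{L^{4/3}}\|\eta\|_{\mathbb X},$$
$$\int_0^t|(\tilde\nu D\hat v,D\eta)|\le C\|\tilde\varphi\|_{L^2L^3}\|\nabla\hat v\|_{L^4L^3}\|\nabla\eta\|_{L^4L^3}\le CX\|\eta\|_{\mathbb X}.$$
In the capillary force, the terms with $F$ and $G$ form a gradient. Therefore
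$$(\mu\nabla\varphi,\eta)=\sum_i\beta_i(\nabla\varphi_i\otimes\nabla\varphi_i,\nabla\eta)+\sigma_2\big(\mathcal N(\varphi_1-\overline{\varphi_1})\nabla\varphi_1,\eta\big).$$
Since $\nabla\varphi$ and $\nabla\hat\varphi$ are bounded, the last term of (5.8) is at most $C\int_0^t\|\nabla\tilde\varphi\|\|\nabla\eta\|\le CX\|\eta\|_{\mathbb X}$.

Altogether $\|\tilde v\|_{L^2L^2}\le C(X+\|r\|_{L^{4/3}})$. With (5.7) and (5.5), this proves (5.2). ∎

**Corollary 5.** *If $\tilde u=0$, or if $\tilde u=\tilde v$, then the two decoupled solutions coincide on $[0,T]$.*

*Proof.* Choose $\tau>0$ with $C(L)\tau^{1/8}\le\frac12$. If the solutions coincide on $(0,t_0)$, then (5.2) gives $X=\|\tilde v\|_{L^2L^2}=0$ for $t=\min(t_0+\tau,T)$. Start from $t_0=0$ and repeat. ∎

## 6. Proof of the Theorem

### 6.1 Local existence

For $T\le T_*(M)$ let
$$\mathfrak B=\{u\in L^4(0,T;V_\sigma):\|u\|_{L^4H^1}\le1\}.$$
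By weak lower semicontinuity, $\mathfrak B$ is complete for the $L^2L^2$ distance.

For $u\in\mathfrak B$, Proposition 2(ii) and (4.5) give a decoupled solution $(u,\varphi,\mu,v)$ with $[\varphi,\mu]_T+\|v\|_{\mathbb X}\le C(M)$. It is unique by Corollary 5. Set $\Lambda u=v$. Then $\|\Lambda u\|_{L^4H^1}\le C(M)T^{1/4}$, and (5.2) holds for any two elements of $\mathfrak B$ with a constant $C'(M)$.

Choose $T=T_0(M)\le T_*$ so that $C(M)T^{1/4}\le1$ and $C'(M)T^{1/8}\le\frac12$. Then $\Lambda$ maps $\mathfrak B$ into itself, and
$$\|\Lambda u-\Lambda\hat u\|_{L^2L^2}\le\tfrac12\|u-\hat u\|_{L^2L^2}.$$
At the fixed point, (4.3) is (1.1). This proves (a).

### 6.2 Uniqueness

Apply Corollary 5 with $v=u$, taking the strong solution as the hatted one, with $\hat v=\hat u$. This proves (b).

### 6.3 Global existence for $d=2$

Consider a strong solution on $[0,T]$ and its energy
$$\mathcal E=\frac12\int_\Omega\rho|u|^2+\sum_i\int_\Omega\Big(\frac{\beta_i}2|\nabla\varphi_i|^2+F_i(\varphi_i)\Big)+\mathcal B(\varphi)+C_1 .$$
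Choose the constant $C_1$ so that $\mathcal E\ge1+c_0\|u\|^2$. Test (4.4), where now $v=u$, with $u$, and test (1.2) with $\mu$. By (4.2) and the chain rule of Section 2.3,
$$\mathcal E'+(\nu Du,Du)+(m\nabla\mu,\nabla\mu)=\frac\gamma2s_1\|u\|^2-(s,\mu)\le\frac{m_*}2\|\nabla\mu\|^2+C|s|\mathcal E .$$
The last step uses (2.6). Since $\int_0^\infty|s|\le2$, Gronwall's lemma and interpolation give
$$\|u\|_{L^\infty L^2}+\|u\|_{L^2H^1}+\|u\|_{L^4L^4}\le C(M),$$
independently of $T$.

Proposition 2(i) and (4.5) now provide a decoupled solution with drift $u$ whose norms are bounded by $C(M)$. By Corollary 5 it equals $(u,\varphi,\mu,u)$. Hence
$$\|u\|_{\mathbb X_T}+[\varphi,\mu]_T\le C(M)\quad\text{independently of }T.\tag{6.1}$$

By (6.1) and (2.4), for a.e. $t_0<T$ the pair $(u(t_0),\varphi(t_0))$ is admissible, of size at most some $M'=M'(M)$. Restarting at such a $t_0$ extends the solution to $[0,t_0+T_0(M')]$. Since $M'$ does not depend on $T$, the maximal existence time is infinite. This proves (c).

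### 6.4 Separation for $d=2$

Fix $i$ and drop it from the notation. We have $\mathcal A\varphi=\mu-B(\varphi)$, and $B(\varphi)$ is bounded in $L^\infty$. By Lemma 1(a) and Trudinger's inequality, for a.e. $t$ the function $\varphi(t)$ is Lipschitz with a constant $\ell\ge1$, and
$$\|F'(\varphi(t))\|_p\le C\sqrt p\qquad(2\le p<\infty).$$
The constants $\ell$ and $C$ depend only on the quantities listed in (d).

Suppose $\pm\varphi(x_0,t)\ge1-\delta$ at some point $x_0$, with $0<\delta<e^{-2}$. Then $\pm\varphi(t)\ge1-2\delta$ on the part of $\Omega$ within distance $\delta/\ell$ of $x_0$. This set has measure at least $c_0\delta^2$. Hence
$$|F'(\pm(1-2\delta))|\,(c_0\delta^2)^{1/p}\le C\sqrt p .$$
Taking $p=|\ln\delta|$ gives $|F'(\pm(1-2\delta))|\le C|\ln\delta|^{1/2}$. By (1.4), for each sign there is a $\delta$ for which this fails. This proves the separation for a.e. $t$, and by continuity for all $t$.

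Now $F''(\varphi)$ is bounded. Therefore $-\beta\Delta\varphi=\mu-B(\varphi)-F'(\varphi)\in L^\infty(0,\infty;H^1)$, and $\varphi\in L^\infty(0,\infty;H^3)$. By (6.1), $\varphi_t\in L^2(0,\infty;H^1)$, so
$$\mu_t=-\beta\Delta\varphi_t+F''(\varphi)\varphi_t+\partial_tB(\varphi)\in L^2(0,\infty;(H^1)^*).$$
The standard embedding $L^2(0,T;H^3\cap W)\cap H^1(0,T;(H^1)^*)\subset C([0,T];H^1)$ and (6.1) give $\mu\in BC([0,\infty);H^1)$. This proves (d). ∎

### 6.5 The statements of [GOW]

Definition 2.1 of [GOW] lists a few more properties of strong solutions. They follow directly.

- Since $\mathcal A\varphi=\mu-B(\varphi)\in L^\infty H^1$, Lemma 1(a) gives $\varphi\in L^\infty W^{2,p}$ and $F'(\varphi)\in L^\infty L^p$. Here $p=6$ if $d=3$, and $p<\infty$ is arbitrary if $d=2$.
- Equation (1.2) gives $\|\varphi_t\|_{(H^1)^*}\le C(\|u\|+\|\nabla\mu\|+|s|)$, which is bounded in time.
- For $d=2$ these bounds hold on $(0,\infty)$ by (6.1). By (6.1) and (4.4), $\mu$ and $\pi$ are bounded in $L^2(t,t+1;H^3)$ and $L^2(t,t+1;H^1)$ respectively, uniformly in $t$.

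Thus (a) and (b) contain Theorem 2.1 of [GOW], and (c) contains Theorem 2.2(1).

Their growth hypothesis (H2\*), read at the endpoints $0$ and $1$ for $F_\psi$, implies (1.4). So (d) gives the separation and regularity assertions of Theorem 2.2(2).

Finally, the weak solutions in their Definition 2.2 have regular $(\varphi,\mu)$ by definition. They satisfy (1.3) with $v=u$, as one sees by extending $\eta$ by zero. They lie in $L^4L^4$ because $d=2$. So (b) gives the weak-strong uniqueness assertion of Theorem 2.2(2), without using the energy inequality or the separation assumed there.
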